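\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dne}{\mathsf{d}_{\mathrm{ne}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ccap}{cap}

\title{Optimal Coresets for the Nearest-Neighbor Rule\\ in Doubling and Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\eps$-coreset for the nearest-neighbor rule is a subset of a labeled training set that assigns every query the label of one of its $\eps$-approximate nearest-neighbors in the full set. Flores-Velazco and Mount constructed such coresets of size $O(\kappa\log(1/\gamma)\,\eps^{-(D+1)})$ in subquadratic time, where $\kappa$ is the number of nearest-enemy points, $\gamma$ is the margin, and $D$ is the doubling dimension.

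We determine the optimal size, up to factors that depend only on the dimension, jointly in $\kappa$, $\gamma$ and $\eps$. Let $\Phi_D=k\log(2/(\gamma k^{1/D}))$, where $k=\min\{\kappa,\gamma^{-D}\}$. In doubling spaces the optimal size is $\Theta(\Phi_D\,\eps^{-D})$, and it is attained in $O(n\log n)$ time. In Euclidean $d$-space, $d\ge2$, it is only $\Theta(\Phi_d\,\eps^{-(d-1)/2})$. More generally, for every norm on $\RE^d$ it is $\Theta(\Phi_d\,\eps/v(\eps))$, where $v(\eps)$ is the relative volume of the smallest cap of width $\eps$ in the unit ball. The lower bounds also apply to the number of bits in any data structure for approximate nearest-neighbor classification.
\end{abstract}

\section{Introduction}

Let $P$ be a \emph{training set} of $n$ distinct points in a metric space $(\X,\dist)$, each carrying a \emph{label}. The points with a common label form a \emph{class}, and we assume that there are at least two classes. The \emph{nearest-neighbor rule} labels a query $q\in\X$ by copying the label of the training point closest to it. Since both storage and query time grow with $P$, one would like to discard most of $P$ while changing the answers as little as possible.

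Flores-Velazco and Mount~\cite{FM20} formalized this goal through coresets. They proved that the number of points to be kept can be bounded in terms of the geometry of the classes, independently of $n$. This paper asks how many points are really needed. We answer the question for the family of doubling spaces, and separately for each normed space of fixed dimension at least two.

\paragraph*{Preliminaries.}
Write $\dist(q,R)=\min_{r\in R}\dist(q,r)$. A point $p\in P$ is an \emph{$\eps$-approximate nearest-neighbor} ($\eps$-ANN) of $q$ if $\dist(q,p)\le(1+\eps)\dist(q,P)$. A nonempty set $R\subseteq P$ is an \emph{$\eps$-coreset} if, for every $q\in\X$, each nearest-neighbor of $q$ in $R$ has the label of some $\eps$-ANN of $q$ in $P$. Throughout, $0<\eps\le1$, balls are closed, logarithms are binary, and the dimension is a constant.

The \emph{enemies} of $p\in P$ are the training points with a different label. Let $\dne(p)$ be the distance from $p$ to its \emph{nearest-enemy}, with ties broken arbitrarily. The \emph{margin} of $P$ is $\min_p\dne(p)$ divided by the diameter of $P$. For $\kappa\ge2$ and $0<\gamma\le1$, we call $P$ a \emph{$(\kappa,\gamma)$-set} if its margin is at least $\gamma$ and at most $\kappa$ points occur as nearest-enemies.

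A space has \emph{doubling dimension} at most $D=\log\lambda$, for an integer $\lambda\ge2$, if every ball can be covered by $\lambda$ balls of half its radius. Iterating this gives the packing property: for $0<\delta\le2r$,
\begin{equation}\label{eq:pack}
\text{a ball of radius $r$ contains at most $(4r/\delta)^D$ points at pairwise distance at least $\delta$.}
\end{equation}
Every $d$-dimensional normed space is doubling, and by comparing volumes it satisfies~\eqref{eq:pack} with $D=d$.

\paragraph*{Related Work.}
Classical condensation seeks a \emph{consistent}~\cite{Hart} or \emph{selective}~\cite{Ritter} subset, which only has to classify the training points correctly. Size bounds and hardness results for these problems appear in~\cite{GKN,FM19}. At the other extreme, the \emph{border points} of a Euclidean training set preserve the answer to every query exactly. They can be found in output-sensitive time~\cite{Clarkson,Eppstein,F22}, and Rohrer and Weber~\cite{RW} study minimum exact reductions. However, their number is not bounded in terms of $\kappa$ and $\gamma$, as a single point encircled by enemies shows. The chromatic approximate Voronoi diagram~\cite{FM21} answers approximate classification queries in space that depends on the number of $\eps$-border points. It is a data structure rather than a subset of $P$.

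The closest work is~\cite{FM20}. There, $R$ is called \emph{$\alpha$-selective} if $\dist(p,R)<\dne(p)/(1+\alpha)$ for all $p\in P$, and $(2/\eps)$-selective subsets are shown to be $\eps$-coresets. A greedy algorithm, $\alpha$-RSS, then gives the main theorem of that paper: an $\eps$-coreset of size
\[
O\bigl(\kappa\log(1/\gamma)\,(1/\eps)^{D+1}\bigr)
\]
can be computed in subquadratic time. We know of no later improvement, and of no lower bound in terms of these three parameters.

For Euclidean space, \cite{FM20} also bounds the output of $\alpha$-RSS by $O(\kappa\log(1/\gamma)(1+\alpha)^{d-1})$. This bound should be read for fixed $\alpha$, since the base of the logarithm in its proof depends on $\alpha$. In fact, selective subsets cannot achieve an exponent below $d$. If a fine grid of blue points fills a ball of radius $1/4$, and one red point lies at distance $3/4$ from its center, then $\kappa=2$ and $\gamma\ge1/2$, but every $\alpha$-selective subset has $\Omega(\alpha^d)$ points.

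Our geometric tools come from convex approximation. We use Macbeath regions~\cite{Macbeath}, their relation to caps, and the idea of packing them in a thin shell~\cite{ELR,BL}. For a fast Euclidean algorithm we use $\eps$-kernels~\cite{Dudley,BI,AHV,AFM}.

\paragraph*{Contributions.}
The correct dependence on $\kappa$ and $\gamma$ turns out to be
\[
\Phi_D(\kappa,\gamma)=k\log\frac{2}{\gamma\,k^{1/D}},\qquad\text{where } k=\min\{\kappa,\gamma^{-D}\}.
\]
Note that $\Phi_D(\kappa,\gamma)\le\kappa\log(2/\gamma)$.

\begin{theorem}\label{thm:doubling}
There is an absolute constant $c>0$ such that the following holds for every $D=\log\lambda$, where $\lambda\ge2$ is an integer.
\begin{enumerate}
\item[(a)] Every $(\kappa,\gamma)$-set in a space of doubling dimension at most $D$ has an $\eps$-coreset of size at most $3\,(160/\eps)^D\,\Phi_D(\kappa,\gamma)$. It can be computed in $O(n\log n)$ worst-case time, independently of $\eps$ and of the number of classes.
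\item[(b)] For all $\kappa\ge2$ and $\gamma,\eps\le c$, there is a two-class $(\kappa,\gamma)$-set in a finite space of doubling dimension at most $D$, all of whose $\eps$-coresets have size at least $(c/\eps)^D\,\Phi_D(\kappa,\gamma)$.
\end{enumerate}
\end{theorem}

Normed spaces admit much smaller coresets. Let $B$ be the unit ball of a norm on $\RE^d$. A \emph{unit functional} is a linear map $\varphi:\RE^d\to\RE$ with $\max_B\varphi=1$. Define
\[
\ccap(\varphi,\eps)=\{x\in B:\varphi(x)\ge1-\eps\},\qquad
v(\eps)=\min_\varphi\frac{\vol\ccap(\varphi,\eps)}{\vol B},\qquad
\Gamma(\eps)=\frac{\eps}{v(\eps)},
\]
where the minimum is over unit functionals.

\begin{theorem}\label{thm:norm}
There is an absolute constant $c>0$ such that the following holds for every norm on $\RE^d$, $d\ge2$. The constants in the size bounds depend only on $d$.
\begin{enumerate}
\item[(a)] Every $(\kappa,\gamma)$-set has an $\eps$-coreset of size $O(\Phi_d(\kappa,\gamma)\,\Gamma(\eps))$. For a fixed norm that can be evaluated in constant time, it can be computed in $O(n\log n+n/\eps^{d-1})$ time.
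\item[(b)] For all $\kappa\ge2$ and $\gamma,\eps\le c$, there is a two-class $(\kappa,\gamma)$-set all of whose $\eps$-coresets have size $\Omega(\Phi_d(\kappa,\gamma)\,\Gamma(\eps))$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:euclid}
In the range of Theorem~\ref{thm:norm}(b), the worst-case size of an optimal $\eps$-coreset in Euclidean $d$-space is
\[
\Theta\bigl(\Phi_d(\kappa,\gamma)\,(1/\eps)^{(d-1)/2}\bigr).
\]
For any fixed $\mu>0$, a coreset within this bound can be computed in $O(n^{1+\mu})$ time, uniformly in $\eps$. The optimal exponent of $1/\eps$ is $(d-1)/\min\{p,2\}$ for the $\ell_p$ norm with $1\le p<\infty$, and $d-1$ for every polyhedral norm, including $\ell_\infty$.
\end{corollary}

\noindent These results have some further consequences.
\begin{itemize}
\item The factor $\log(1/\gamma)$ of~\cite{FM20} is necessary, and it multiplies the full dependence on $\eps$. This is so even in the Euclidean plane with $\kappa=2$.
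\item Both lower bounds hold for the number of bits in any representation from which valid labels can be recovered (Lemma~\ref{lem:shatter}).
\item If the coreset is itself searched by $\xi$-ANN queries with $0\le\xi<\eps$, both upper bounds hold with $(\eps-\xi)/2$ in place of $\eps$ (Lemma~\ref{lem:skeleton}).
\end{itemize}
We have not tried to optimize $c$, and we do not claim that the running times in normed spaces are optimal.

\section{Coreset Characterization}

\subsection{A Sufficient Condition}

A $(2/\eps)$-selective subset approximates the position of every training point very finely. This is more than classification needs. It is enough to approximate positions coarsely, provided that distances to \emph{far} queries are approximated finely. We call $R\subseteq P$ an \emph{$\eps$-skeleton} if every $p\in P$ satisfies:
\begin{description}
\item[(S1)] $\dist(p,R)\le\dne(p)/5$;
\item[(S2)] $\dist(q,R)\le(1+\eps)\,\dist(q,p)$ for all $q\in\X$ with $\dist(q,p)\ge\dne(p)/5$.
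\end{description}
The next lemma takes the place of the guarantees for selective subsets in~\cite{FM20}.

\begin{lemma}\label{lem:skeleton}
Let $R$ be an $\eps$-skeleton, $q\in\X$, and $0\le\xi\le1$. Every $\xi$-ANN of $q$ in $R$ has the label of a point of $P$ within distance $(1+\xi)(1+\eps)\dist(q,P)$ of $q$. In particular, $R$ is an $\eps$-coreset.
\end{lemma}

\begin{proof}
Let $p$ be a nearest-neighbor of $q$ in $P$, and let $r$ be a $\xi$-ANN of $q$ in $R$. If $\dist(q,p)\ge\dne(p)/5$, then $r$ itself is within the required distance, by (S2). Otherwise (S1) gives $\dist(q,R)<2\dne(p)/5$. Then $\dist(q,r)<4\dne(p)/5$ and $\dist(p,r)<\dne(p)$, so $r$ has the label of $p$.
\end{proof}

\subsection{An Obstruction}

A \emph{shattered family of order $N\ge1$} consists of a set $F$ of at most $3N$ \emph{fixed} red and blue points, \emph{optional} red points $r_1,\dots,r_N$, and queries $q_1,\dots,q_N$, with the following property. For each $J\subseteq\{1,\dots,N\}$, in the training set $P_J=F\cup\{r_j:j\in J\}$, all $\eps$-ANNs of $q_j$ are red if $j\in J$, and all are blue if $j\notin J$.

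\begin{lemma}\label{lem:shatter}
In a shattered family of order $N$, some $P_J$ has no $\eps$-coreset of size at most $N/10$. Moreover, any data structure that returns the label of an $\eps$-ANN of every query uses at least $N$ bits on some $P_J$.
\end{lemma}

\begin{proof}
The answers to $q_1,\dots,q_N$ determine $J$. So the $2^N$ training sets have pairwise different coresets, and pairwise different data structures. There are fewer than $2^N$ binary strings of length less than $N$. All the coresets are subsets of one labeled set of at most $4N$ points, and it has at most $(40\mathrm{e})^{N/10}<2^N$ subsets of size at most $N/10$.
\end{proof}

\subsection{Caps of the Unit Ball}

We collect the facts about $\Gamma$ that the upper and lower bounds need. Let $\varphi$ be a unit functional, and let $u\in B$ satisfy $\varphi(u)=1$. For $t\ge1$, the homothety with center $u$ and ratio $1/t$ maps $\ccap(\varphi,t\eps)$ into $\ccap(\varphi,\eps)$. Hence
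\begin{equation}\label{eq:scale}
v(\eps)\le v(t\eps)\le t^d\,v(\eps),
\end{equation}
and changing $\eps$ by a constant factor changes $\Gamma(\eps)$ by at most a constant factor.

\begin{lemma}\label{lem:section}
With $\varphi$ and $u$ as above and $0<\delta\le1$, let $H=\ker\varphi$ and $K=\{y\in H:\|u+y\|\le1+\delta\}$. Then
\[
\frac{\vol_H K}{\vol_H(B\cap H)}\le\frac{d\,4^d}{\delta}\cdot\frac{\vol\ccap(\varphi,\delta)}{\vol B}.
\]
\end{lemma}

\begin{proof}
Write points as $y+tu$ with $y\in H$, and normalize $\vol$ to be the product of $\vol_H$ and length in $t$. The cap contains the cone with apex $u$ and base $(u+K)/(1+\delta)$. This cone has volume $\delta\vol_HK/(d(1+\delta)^d)$. Points of $B$ have $|t|\le1$ and $\|y\|\le2$, so $\vol B\le2^d\vol_H(B\cap H)$.
\end{proof}

The set $B\cap(2x-B)$ is the \emph{Macbeath region} of $x$. The next lemma is a form of the classical comparison between Macbeath regions and caps~\cite{ELR,BL}. We include a short proof.

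\begin{lemma}\label{lem:macbeath}
If $\|x\|\le1-\eps$, then $\vol(B\cap(2x-B))\ge(2/d)^d\,v(\eps)\vol B$.
\end{lemma}

\begin{proof}
Let $Z=B-x$, so that the region is a translate of $Z\cap(-Z)$. Let $Z^\circ$ be the polar body, consisting of the linear functionals that are at most $1$ on $Z$. Choose $\chi_1,\dots,\chi_d\in Z^\circ$ whose determinant has maximum absolute value. Use $y_i=\chi_i(y)$ as coordinates, and measure volume in these coordinates.

By Cramer's rule, each element of $Z^\circ$ is a combination of the $\chi_i$ with coefficients in $[-1,1]$. So $Z\cap(-Z)$ contains the set $\{\sum|y_i|\le1\}$, of volume $2^d/d!$.

On the other hand, $Z\cap\{\sum y_i\ge0\}$ lies in the simplex $\{y_1,\dots,y_d\le1,\ \sum y_i\ge0\}$, of volume $d^d/d!$. Let $\varphi$ be the unit functional that is a positive multiple of $\sum\chi_i$. Translating $Z\cap\{\sum y_i\ge0\}$ by $x$ gives $B\cap\{\varphi\ge\varphi(x)\}$, which contains $\ccap(\varphi,\eps)$. Thus $v(\eps)\vol B\le d^d/d!$, and the lemma follows.
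\end{proof}

\begin{lemma}\label{lem:values}
For every norm, $\Gamma(\eps)$ is $\Omega(\eps^{-(d-1)/2})$ and $O(\eps^{-(d-1)})$. For a fixed polyhedral norm, it is $\Theta(\eps^{-(d-1)})$. For $\ell_p$ with fixed $1\le p<\infty$, it is $\Theta(\eps^{-(d-1)/s})$, where $s=\min\{p,2\}$.
\end{lemma}

\begin{proof}
Since $v(2)=1$, inequality~\eqref{eq:scale} gives $v(\eps)\ge(\eps/2)^d$. By John's theorem, after a linear map $B$ lies in the Euclidean unit ball, touches its boundary, and has volume $\Omega(1)$. The cap at a contact point lies in a Euclidean cap of width $\eps$, so $v(\eps)=O(\eps^{(d+1)/2})$. If $B$ is a polytope, a functional maximized only at a vertex has a cap of volume $O(\eps^d)$.

For $\ell_p$, the cap $x_1\ge1-\eps$ satisfies $\sum_{i>1}|x_i|^p\le p\eps$. Together with the general bound, this gives $v(\eps)=O(\eps^{1+(d-1)/s})$. For the converse we use the standard estimate for the modulus of smoothness of $\ell_p$~\cite[Section~1.e]{LT}: there is a constant $A_p$ such that $\|u+y\|+\|u-y\|\le2+A_p\|y\|^s$ whenever $\|u\|=1$. In Lemma~\ref{lem:section} we have $\|u-y\|\ge1$ for $y\in H$, so $K\supseteq(\delta/A_p)^{1/s}(B\cap H)$. That lemma then gives $v(\delta)=\Omega(\delta^{1+(d-1)/s})$.
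\end{proof}

\section{Coreset Computation}

\subsection{Lower Bounds}

Both constructions consist of $T$ well-separated \emph{towers}. A tower has a \emph{core} of one red and one blue point, followed by $L$ \emph{levels} at geometrically increasing scales. Each level has one blue point and $W$ optional red points, each with its own query. The difficulty is to meet two requirements at once. The answer to a query must be decided within its level, while every training point must have its nearest-enemy in the core. We first show how to choose $T$ and $L$.

\begin{lemma}\label{lem:param}
Let $\beta\ge2$ and $D\ge1$. Suppose that for all integers $T,L\ge1$ there is a shattered family of order $TLW$ consisting of $(2T,\ \beta^{-(L+1)}T^{-1/D})$-sets. Then for all $\kappa\ge2$ and $\gamma\le\beta^{-2}$, there is a shattered family of $(\kappa,\gamma)$-sets whose order is at least $W\,\Phi_D(\kappa,\gamma)/(8\beta^{2D}\log\beta)$.
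\end{lemma}

\begin{proof}
Let $k=\min\{\kappa,\gamma^{-D}\}$ and $T=\max\{1,\lfloor k/\beta^{2D}\rfloor\}$. Then $2T\le\kappa$ and $k/(2\beta^{2D})\le T\le k$. Also, $x=\log_\beta(1/(\gamma T^{1/D}))$ is at least $2$. Take $L=\lfloor x\rfloor-1$, so that $\beta^{-(L+1)}T^{-1/D}\ge\gamma$. Finally,
\[
L\ge\frac{x+1}{4}\ge\frac{1}{4\log\beta}\,\log\frac{2}{\gamma k^{1/D}}.\qedhere
\]
\end{proof}

\paragraph*{Lower bound in doubling spaces.}
To obtain the exact exponent, we must assemble the space without increasing its doubling dimension at all. We use the following \emph{join} operation.

\begin{lemma}\label{lem:join}
Take at most $\lambda$ disjoint metric spaces, called parts, each of diameter at most $\Delta/2$ and doubling dimension at most $\log\lambda$. Assign distances in $[\Delta,2\Delta]$ between points of different parts. Suppose that $|\dist(x,z)-\dist(x',z)|\le\dist(x,x')$ whenever $x,x'$ lie in one part and $z$ in another. Then the union is a metric space of doubling dimension at most $\log\lambda$.
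\end{lemma}

\begin{proof}
A triangle meeting three parts has all its sides in $[\Delta,2\Delta]$. In a triangle meeting two parts, the side within a part is the shortest, and the hypothesis gives the other two triangle inequalities. A ball of radius $r<\Delta$ lies in one part and can be covered there. If $r\ge\Delta$, one ball of radius $r/2$ covers each part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}(b)]
Let $\eps\le1/34$, $h=\lfloor\log(1/(34\eps))\rfloor$, and $\tau=2^{-h-1}$. Then $17\eps\le\tau\le1/2$. Let $Y=\{1,\dots,\lambda\}^h$, with $\rho(y,y')=2^{-i}$ when $y$ and $y'$ first differ in position $i$. This metric has doubling dimension at most $D$, and its nonzero distances lie in $[2\tau,1/2]$. It has $W=\lambda^h\ge(68\eps)^{-D}$ points.

Let $X_0$ consist of a red point $r_0$ and a blue point $b_0$ at distance $1$. For $\ell=1,\dots,L$, put $s=64^\ell$. Given $X_{\ell-1}$ of diameter at most $s/2$, we build $X_\ell$ by three joins.
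\begin{enumerate}
\item With $\Delta=s$, add a fixed blue point $b_\ell$. Set $\dist(b_\ell,w)=s+\dist(r_0,w)$ for every earlier point $w$.
\item With $\Delta=4s$, add optional red points $r_{\ell,y}$ forming a copy of $(Y,s\rho)$. Set $\dist(r_{\ell,y},w)=4s+\dist(b_0,w)$ for every earlier point $w$.
\item With $\Delta=16s$, add queries $q_{\ell,y}$ forming another copy of $(Y,s\rho)$. Set
\[
\dist(q_{\ell,y},r_{\ell,y'})=(16+\rho(y,y'))s,\quad
\dist(q_{\ell,y},b_\ell)=(16+\tau)s,\quad
\dist(q_{\ell,y},w)=17s\ \ (w\in X_{\ell-1}).
\]
\end{enumerate}
In the first two steps, the hypothesis of Lemma~\ref{lem:join} follows from the triangle inequality in the earlier part. In the third step, it follows from the triangle inequality for $\rho$ when $x,x'$ are two new queries or two new red points, and it is trivial when $x,x'\in X_{\ell-1}$. Any other pair in the same part is at distance at least $s$, while the new distances all lie in $[16s,17s]$. The diameter of $X_\ell$ is $17s\le64^{\ell+1}/2$, so the induction continues.

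Take $T$ copies of the tower $X_L$ and merge them in $\lceil\log_\lambda T\rceil$ rounds. Round $i=0,1,\dots$ joins groups of up to $\lambda$ pieces, with all new distances equal to $2^i\,64^{L+1}$. The result has doubling dimension at most $D$ and diameter at most $T^{1/D}64^{L+1}$.

Fix any choice of optional points. The unique nearest-enemy of $b_\ell$ is $r_0$ in the same tower, because earlier red points are farther by step 1, and later points are at distance at least $4s$. Likewise, the unique nearest-enemy of $r_{\ell,y}$ is $b_0$. The two core points are each other's nearest-enemies. So there are $2T$ nearest-enemy points, and the margin is at least $64^{-(L+1)}T^{-1/D}$.

The query $q_{\ell,y}$ is at distance $16s$ from $r_{\ell,y}$, at distance $(16+\tau)s$ from $b_\ell$, and at distance at least $(16+2\tau)s$ from every other training point. Since $\tau\ge17\eps$, each of these three numbers is more than $1+\eps$ times the previous one. Thus the only $\eps$-ANN of $q_{\ell,y}$ is $r_{\ell,y}$ if that point is present, and $b_\ell$ otherwise. There are $T(L+2)\le3TLW$ fixed points, so this is a shattered family of order $TLW$. Lemma~\ref{lem:param} with $\beta=64$ and Lemma~\ref{lem:shatter} complete the proof.
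\end{proof}

\paragraph*{Lower bound in normed spaces.}
Here we cannot prescribe distances. Instead, we place the red and blue points of a level near the two ends of a chord of a sphere, and the queries near its center. If the chord is shallow, then the core fits just outside the sphere while lying almost between the two colors. The chord must start at the apex of a smallest cap, so we need one at every point of the sphere.

\begin{lemma}\label{lem:chord}
There is an absolute constant $\zeta_0>0$ with the following property. For every norm on $\RE^d$, $d\ge2$, and every unit vector $u$, there are a unit vector $u'$ and a number $\zeta\in[\zeta_0,1/160]$ such that $\|u+u'\|=2-2\zeta$ and $\|u-u'\|\ge40\zeta$.
\end{lemma}

\begin{proof}
Take a unit functional $\varphi$ with $\varphi(u)=1$, and a unit vector $w\in\ker\varphi$. The function $g(t)=\|u+tw\|$ is convex, and $1\le g(t)\le1+t$ for $t\ge0$. So $\sigma(t)=(g(t)-1)/t$ takes values in $[0,1]$ for $t>0$. By telescoping, some $t\in\{2^{-1},\dots,2^{-80}\}$ has $\sigma(2t)-\sigma(t)\le1/80$. Put $\zeta=t/80$ and $\zeta_0=2^{-80}/80$.

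For the unit vector $u_1=(u+2tw)/g(2t)$, we have
\[
\|u+u_1\|\ \ge\ \|u+g(2t)u_1\|-(g(2t)-1)\ =\ 2g(t)-g(2t)+1\ =\ 2-2t\bigl(\sigma(2t)-\sigma(t)\bigr)\ \ge\ 2-2\zeta .
\]
Move $u'$ along the unit circle of the plane spanned by $u$ and $w$, from $u_1$ through $w$ to $-u$. By continuity, at some position $\|u+u'\|=2-2\zeta$.

If $\varphi(u')\le0$ there, then $\|u-u'\|\ge1\ge40\zeta$. Otherwise $u'=(u+t'w)/g'$ for some $t'\ge2t$, where $g'=g(t')$. The vector $g'(u-u')=(g'-1)u-t'w$ has norm at least $\max\{g'-1,\ t'-(g'-1)\}\ge t'/2$. Hence $\|u-u'\|\ge t'/(2(1+t'))\ge t/2=40\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}(b)]
Let $\eps\le\zeta_0^2/32$, $\delta=5\eps$, and $\beta=8/\zeta_0$. Let $\varphi$ attain $v(\delta)$, and take $u,H,K$ as in Lemma~\ref{lem:section}. Take $u'$ and $\zeta$ from Lemma~\ref{lem:chord}, and define
\[
m=\frac{u+u'}2,\qquad e=\frac{u'-u}2,\qquad z=\frac{1+\zeta}{1-\zeta}\,m,\qquad a=z-u,\qquad b=z-u'.
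\]
Then $E=\|e\|$ lies in $[20\zeta,1]$, and $\|z\|=1+\zeta$. Also $\|a-e\|=\|b+e\|=\|z-m\|=2\zeta$.

\medskip\noindent\emph{One level.}
Let $Y$ be a maximal subset of $(\zeta^2/16)(B\cap H)$ such that $y-y'\notin2K$ for all distinct $y,y'\in Y$. It is finite, because $K$ is a neighborhood of $0$ in $H$. By maximality, the sets $y+2K$ and $y-2K$ for $y\in Y$ cover $(\zeta^2/16)(B\cap H)$. Lemma~\ref{lem:section} and~\eqref{eq:scale} therefore give $W=|Y|=\Omega(\Gamma(\eps))$.

The function $\psi(\tau)=\|u'+(\tau-1)u\|-\tau$ is convex, with $\psi(1)=0$ and $\psi(2)=-2\zeta$. Hence $\psi(1-\zeta/8)\ge\zeta^2/4$ and $\psi(1+\zeta/8)\le-\zeta^2/4$. Since $a-b=u'-u$, for each $y\in Y$ the function
\[
\tau\mapsto\|a+y+\tau u-b\|-(1+2\eps)\tau
\]
differs from $\psi$ on $[0,2]$ by at most $\zeta^2/16+4\eps<\zeta^2/4$. So it has a zero $\tau_y$ with $|\tau_y-1|\le\zeta/8$. Put $q_y=a+y+\tau_yu$. For $y'\in Y\setminus\{y\}$ we then have
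\begin{equation}\label{eq:level}
\|q_y-(a+y)\|=\tau_y,\qquad \|q_y-b\|=(1+2\eps)\tau_y,\qquad \|q_y-(a+y')\|>(1+\delta)\tau_y .
\end{equation}
The last inequality holds because $\tau_yK\subseteq2K$, so that $(y-y')/\tau_y\notin K$. Moreover, $\|q_y-z\|\le\zeta/4$ and $\delta\tau_y\le10\eps<3\zeta/8$. It follows that
\begin{equation}\label{eq:core}
1+3\zeta/4\le\|q_y\|\le2\qquad\text{and}\qquad(1+\delta)\tau_y<1+\zeta/2 .
\end{equation}

\medskip\noindent\emph{One tower.}
The core consists of the red point $a$ and the blue point $b$. Level $\ell=1,\dots,L$ has the fixed blue point $\beta^\ell b$, the optional red points $\beta^\ell(a+y)$, and the queries $\beta^\ell q_y$, for $y\in Y$. Regard the core as level $0$, and let $A$ be the ball of radius $E/5$ around $e$. Since $E/5\ge4\zeta$, the red points of level $\ell$ lie in $\beta^\ell A$, and its blue point lies in $-\beta^\ell A$.

Let $x$ be a red point. As $A$ is convex, $x-b$ is a positive multiple of a point of $A$. Take a unit functional $\chi$ with $\chi(x-b)=\|x-b\|$. The points of $A$ have norms in $[4E/5,6E/5]$, and $A$ has diameter $2E/5$. So $2E/5\le\chi\le6E/5$ throughout $A$. For a blue point $x'$ outside the core, this gives
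\[
\|x-x'\|\ \ge\ \chi(x-b)+\chi(-x')-\chi(-b)\ \ge\ \|x-b\|+(2\beta-6)E/5\ >\ \|x-b\| .
\]
Thus $b$ is the unique nearest-enemy of every red point. Symmetrically, $a$ is the unique nearest-enemy of every blue point. The smallest enemy distance is $\|a-b\|\ge40\zeta_0$.

Now consider the query $\beta^\ell q_y$, and divide all distances by $\beta^\ell$. Points of lower levels have norm at most $2/\beta\le\zeta/4$, and points of higher levels have norm at least $4\beta E/5\ge128$. By~\eqref{eq:core}, all of them are farther than $(1+\delta)\tau_y$ from $q_y$. Since $(1+\eps)(1+2\eps)\le1+\delta$, it follows from~\eqref{eq:level} that the query has exactly one $\eps$-ANN. It is $\beta^\ell(a+y)$ if that point is present, and $\beta^\ell b$ otherwise.

\medskip\noindent\emph{Many towers.}
A tower and its queries lie in $2\beta^LB$. By comparing volumes, the ball $20\beta^LT^{1/d}B$ contains $T$ points at pairwise distance at least $20\beta^L$. Translate a tower to each of them. Different towers are at distance at least $16\beta^L$, so the nearest-enemies and $\eps$-ANNs found above do not change. The diameter is at most $44\beta^LT^{1/d}$, so the margin is at least $\beta^{-(L+1)}T^{-1/d}$. We have obtained a shattered family of order $TLW$, with $T(L+2)$ fixed points and $2T$ nearest-enemy points. Lemmas~\ref{lem:param} and~\ref{lem:shatter} complete the proof.
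\end{proof}

\subsection{An Algorithm for Doubling Spaces}

The following procedure is a variant of the approximate $\alpha$-RSS algorithm of~\cite{FM20}, and its analysis sharpens the charging argument given there. It takes a parameter $0<\eta\le1$. As suggested in~\cite{FM20}, we use the deterministic structure of Cole and Gottlieb~\cite{CG}. For at most $n$ points in a space of constant doubling dimension, it supports insertions and factor-$2$ approximate nearest-neighbor queries in $O(\log n)$ time each.

\begin{enumerate}
\item Start with an empty structure and process the classes in some order. For each class, first query all of its points and then insert them. Repeat with a new structure and the opposite order. Let $t(p)$ be the smaller of the two distances reported for $p$, where an empty structure reports $\infty$.
\item Start with $S=\emptyset$, stored in a new structure. For each $p\in P$ in turn, query $S$. If the answer $r$ satisfies $\dist(p,r)\le\eta\,t(p)/2$, set $\pi(p)=r$. Otherwise, or if $S$ is empty, insert $p$ into $S$ and set $\pi(p)=p$.
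\end{enumerate}

\begin{lemma}\label{lem:net}
Let $P$ be a $(\kappa,\gamma)$-set in a doubling space satisfying~\eqref{eq:pack} with $D\ge1$. The procedure runs in $O(n\log n)$ time. It guarantees $\dist(p,\pi(p))\le\eta\,\dne(p)$ for all $p\in P$, and $|S|\le3(32/\eta)^D\,\Phi_D(\kappa,\gamma)$.
\end{lemma}

\begin{proof}
The procedure sorts the points by label and performs $O(n)$ insertions and queries. Every enemy of $p$ is present for one of its two queries in step 1, and no point of its own class is. So $\dne(p)\le t(p)\le2\dne(p)$, which gives the bound on $\dist(p,\pi(p))$. Also, a point $p$ inserted in step 2 is farther than $\eta\,\dne(p)/4$ from all earlier points of $S$.

Scale $P$ to have diameter $1$. For $\sigma=2^i\gamma\le1$ with integer $i\ge0$, let $S_\sigma=\{p\in S:\sigma\le\dne(p)<2\sigma\}$. These sets partition $S$, and distances within $S_\sigma$ are at least $\eta\sigma/4$. The set $S_\sigma$ is covered by the balls of radius $2\sigma$ around the nearest-enemy points. It is also covered by a single ball of radius $1$. By~\eqref{eq:pack},
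\[
|S_\sigma|\le(32/\eta)^D\min\{\kappa,\sigma^{-D}\}=(32/\eta)^D\min\{k,(2^i\gamma)^{-D}\}.
\]
Let $x=\log(1/(\gamma k^{1/D}))\ge0$. The minima with $i\le x$ sum to at most $(x+1)k$. The others are bounded by a geometric series with sum at most $2k$. The total is at most $3(x+1)k=3\Phi_D(\kappa,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}(a)]
Take $\eta=\eps/5$. Then $S$ satisfies (S1). If $\dist(q,p)\ge\dne(p)/5$, then $\dist(q,S)\le\dist(q,p)+\eps\,\dne(p)/5\le(1+\eps)\dist(q,p)$, which is (S2). Apply Lemmas~\ref{lem:skeleton} and~\ref{lem:net}.
\end{proof}

\subsection{An Algorithm for Normed Spaces}

In a normed space we run the procedure with a \emph{constant} $\eta$. This splits $P$ into $O(\Phi_d)$ clusters, each small compared with its distance to enemies. From each cluster we then keep only the points needed to serve far queries. The next lemma is the key to bounding their number.

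\begin{lemma}\label{lem:lens}
Let $C\subseteq\frac14B$ be finite and $0<\delta\le1/4$. Suppose that $p_1,\dots,p_N\in C$ and $q_1,\dots,q_N\in\RE^d$ satisfy $\|q_j-p_j\|=\dist(q_j,C)=1$ for all $j$, and $\|q_j-p_i\|>1+\delta$ for all $i<j$. Then $N=O(\Gamma(\delta))$.
\end{lemma}

\begin{proof}
Put $r_\pm=(1\pm\delta)/2$, and consider the lenses
\[
M_j=(p_j+r_+B)\cap(q_j+r_+B).
\]

\emph{The lenses are disjoint.} A point common to $M_i$ and $M_j$, with $i<j$, would give $\|q_j-p_i\|\le2r_+=1+\delta$.

\emph{Each lens is large.} We have $M_j=p_j+r_+\bigl(B\cap(2x-B)\bigr)$, where $x=(q_j-p_j)/(1+\delta)$ has norm at most $1-\delta/2$. By Lemma~\ref{lem:macbeath}, $\vol M_j\ge d^{-d}\,v(\delta/2)\vol B$.

\emph{The lenses lie in a thin shell.} Every $y\in M_j$ has $\dist(y,C)\le r_+$ and $\dist(y,C)\ge\dist(q_j,C)-r_+=r_-$. So, up to a null set, $M_j$ lies in $U_+\setminus U_-$, where $U_\pm=C+r_\pm B$. For each $p\in C$, the convex set $p+r_-B$ contains $\frac18B$. Hence
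\[
p+r_+B=(p+r_-B)+\delta B\subseteq(1+8\delta)(p+r_-B).
\]
Thus $U_+\subseteq(1+8\delta)U_-$. Since $U_-\subseteq B$, the shell has volume at most $((1+8\delta)^d-1)\vol B=O(\delta)\vol B$.

Together, these facts give $N=O(\delta/v(\delta/2))$, which is $O(\Gamma(\delta))$ by~\eqref{eq:scale}.
\end{proof}

\begin{lemma}\label{lem:cluster}
Every finite nonempty $C\subseteq\frac14B$ has a subset $C'$ of size $O(\Gamma(\eps))$ such that $\dist(q,C')\le(1+\eps)\dist(q,C)$ whenever $\|q\|\ge2$. For a fixed norm, $C'$ can be computed in $O(|C|/\eps^{d-1})$ time.
\end{lemma}

\begin{proof}
Let $\delta=\eps/4$. Let $G$ be a finite subset of the sphere $\Sigma=\{x:\|x\|=2\}$ such that every point of $\Sigma$ is within $\delta$ of $G$. Radially projecting a grid on the boundary of a cube gives such a set with $O(\eps^{-(d-1)})$ points. Start with $C'=\emptyset$. For each $x\in G$ in turn, add a nearest-neighbor of $x$ in $C$ whenever $C'$ is empty or $\dist(x,C')>\dist(x,C)+\delta$. This takes $O(|G||C|)$ time.

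Let $p_j$ be the $j$th point added, and let $x_j\in G$ be the point that caused it. Since $\|x_j-p_j\|\ge7/4$, the segment $p_jx_j$ contains a point $q_j$ at distance $1$ from $p_j$. Every $p\in C$ satisfies
\[
\|q_j-p\|\ge\|x_j-p\|-\|x_j-p_j\|+1 .
\]
The right-hand side is always at least $1$, and it exceeds $1+\delta$ when $p=p_i$ with $i<j$. So Lemma~\ref{lem:lens} and~\eqref{eq:scale} give $|C'|=O(\Gamma(\eps))$.

At the end, $\dist(x,C')\le\dist(x,C)+\delta$ on $G$, and hence $\dist(x,C')\le\dist(x,C)+3\delta$ on $\Sigma$. Let $\|q\|\ge2$, and let $p$ be a nearest-neighbor of $q$ in $C$. The segment $qp$ meets $\Sigma$ at some point $x$. Therefore
\[
\dist(q,C')\le\|q-x\|+\|x-p\|+3\delta=\|q-p\|+3\delta\le(1+\eps)\|q-p\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}(a)]
Apply Lemma~\ref{lem:net} with $\eta=1/50$ and $D=d$. For $o\in S$, let $C_o=\pi^{-1}(o)$ and $r_o=\max_{p\in C_o}\|p-o\|$. If $r_o>0$, translate $o$ to the origin, scale $r_o$ to $1/4$, and obtain $C'_o\subseteq C_o$ from Lemma~\ref{lem:cluster}. If $r_o=0$, let $C'_o=\{o\}$. Return $R=S\cup\bigcup_{o\in S}C'_o$. The bounds on size and time follow from the two lemmas, since $\Gamma(\eps)=\Omega(1)$. It remains to check that $R$ is an $\eps$-skeleton.

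Condition (S1) holds because $S\subseteq R$. Every $p\in C_o$ has the label of $o$, so
\[
|\dne(p)-\dne(o)|\le\|p-o\|\le\dne(p)/50.
\]
It follows that $r_o\le\dne(o)/49$, and that $\dne(o)\le\frac{51}{50}\dne(p)$ for each $p\in C_o$. Hence $r_o\le\dne(p)/45$. If $\|q-p\|\ge\dne(p)/5$, then $\|q-o\|\ge9r_o-r_o=8r_o$. This is the range covered by Lemma~\ref{lem:cluster}, so $\dist(q,R)\le(1+\eps)\dist(q,C_o)\le(1+\eps)\|q-p\|$. This proves (S2), and Lemma~\ref{lem:skeleton} applies.
\end{proof}

\subsection{A Faster Euclidean Algorithm}

The size bounds in Corollary~\ref{cor:euclid} follow from Theorem~\ref{thm:norm} and Lemma~\ref{lem:values}. For the running time, we replace the greedy step of Lemma~\ref{lem:cluster} by kernel computations.

A \emph{$\delta$-kernel} of a point set is a subset whose width in every direction is at least $1-\delta$ times that of the set. Arya, da Fonseca and Mount~\cite[Theorem~1.1]{AFM} compute a $\delta$-kernel of size $O(\delta^{-(d-1)/2})$ for $m$ points in $\RE^d$ in time $O(m\log(1/\delta)+\delta^{-(d-1)/2-\alpha})$, for any fixed $\alpha>0$. (They assume $d\ge3$. In the plane, the classical construction~\cite{BI,AHV} applied to the convex hull takes $O(m\log m)$ time, which suffices below.) The usual lifting to a paraboloid would raise the dimension by one. We avoid this loss because only queries on a few hyperplanes matter.

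\begin{proof}[Proof of the time bound in Corollary~\ref{cor:euclid}]
Let $C\subseteq\frac14B$ be a rescaled cluster. If $|C|\le\eps^{-(d-1)/2}$, keep all of it. Otherwise, fix a convex polytope $Q$ with $O(1)$ facets such that $B\subseteq Q\subseteq2B$. For a given facet, choose orthonormal coordinates in which its points have the form $x=(x',h)$, with $x'\in\RE^{d-1}$ and $h$ fixed. Map each $p=(p',p_d)\in C$ to
\[
\hat p=\bigl(p',\ \|p'\|^2+(h-p_d)^2\bigr)\in\RE^d,
\qquad\text{so that}\qquad
\|x-p\|^2=\|x'\|^2+\langle(-2x',1),\hat p\rangle .
\]
Keep the preimages of an $(\eps/11)$-kernel of the points $\hat p$. Let $C'$ be the union of these sets over all facets, so that $|C'|=O(\eps^{-(d-1)/2})$.

For $x\in\partial Q$, all values $\|x-p\|^2$ with $p\in C$ lie in $[9/16,81/16]$. The kernel property in direction $(-2x',1)$ gives
\[
\dist(x,C')^2\le\dist(x,C)^2+6\eps/11\le(1+\eps)\,\dist(x,C)^2 .
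\]
If $\|q\|\ge2$, the segment from $q$ to a nearest-neighbor $p\in C$ meets $\partial Q$ at some point $x$. Then $\dist(q,C')\le\|q-x\|+(1+\eps)\|x-p\|\le(1+\eps)\|q-p\|$. So $C'$ has the property required in Lemma~\ref{lem:cluster}.

Kernels are computed only when $\eps^{-(d-1)/2}<|C|\le n$, and in that case $1/\eps<n^2$. Each cluster therefore costs $O(|C|(\log n+n^{2\alpha}))$ time. Summing over the clusters with $\alpha=\mu/2$ gives $O(n^{1+\mu})$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHV} P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan. Approximating extent measures of points. \emph{J. ACM}, 51(4):606--635, 2004.
\bibitem{AFM} S.~Arya, G.~D. da Fonseca, and D.~M. Mount. Near-optimal $\eps$-kernel construction and related problems. In \emph{Proc. SoCG}, 2017. arXiv:1703.10868.
\bibitem{BL} I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika}, 35:274--291, 1988.
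\bibitem{BI} E.~M. Bronshteyn and L.~D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math. J.}, 16:852--853, 1976.
\bibitem{Clarkson} K.~L. Clarkson. More output-sensitive geometric algorithms. In \emph{Proc. FOCS}, 1994.
\bibitem{CG} R.~Cole and L.-A. Gottlieb. Searching dynamic point sets in spaces with bounded doubling dimension. In \emph{Proc. STOC}, 2006.
\bibitem{Dudley} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 10:227--236, 1974.
\bibitem{Eppstein} D.~Eppstein. Finding relevant points for nearest-neighbor classification. In \emph{Proc. SOSA}, 2022. arXiv:2110.06163.
\bibitem{ELR} G.~Ewald, D.~G. Larman, and C.~A. Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika}, 17:1--20, 1970.
\bibitem{F22} A.~Flores-Velazco. Improved search of relevant points for nearest-neighbor classification. In \emph{Proc. ESA}, 2022. arXiv:2203.03567.
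\bibitem{FM19} A.~Flores-Velazco and D.~M. Mount. Guarantees on nearest-neighbor condensation heuristics. In \emph{Proc. CCCG}, 2019. arXiv:1904.12142.
\bibitem{FM20} A.~Flores-Velazco and D.~M. Mount. Coresets for the nearest-neighbor rule. In \emph{Proc. ESA}, LIPIcs 173, 47:1--47:19, 2020. arXiv:2002.06650.
\bibitem{FM21} A.~Flores-Velazco and D.~M. Mount. Boundary-sensitive approach for approximate nearest-neighbor classification. In \emph{Proc. ESA}, LIPIcs 204, 44:1--44:15, 2021.
\bibitem{GKN} L.-A. Gottlieb, A.~Kontorovich, and P.~Nisnevitch. Near-optimal sample compression for nearest neighbors. In \emph{Proc. NIPS}, 2014. arXiv:1404.3368.
\bibitem{Hart} P.~E. Hart. The condensed nearest neighbor rule. \emph{IEEE Trans. Inform. Theory}, 14(3):515--516, 1968.
\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach Spaces II: Function Spaces}. Springer, 1979.
\bibitem{Macbeath} A.~M. Macbeath. A theorem on non-homogeneous lattices. \emph{Ann. of Math.}, 56:269--293, 1952.
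\bibitem{Ritter} G.~L. Ritter, H.~B. Woodruff, S.~R. Lowry, and T.~L. Isenhour. An algorithm for a selective nearest neighbor decision rule. \emph{IEEE Trans. Inform. Theory}, 21(6):665--669, 1975.
\bibitem{RW} J.~Rohrer and S.~Weber. Reducing nearest neighbor training sets optimally and exactly. arXiv:2302.02132, 2023.
\end{thebibliography}

\end{document}
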